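# Traces of dissipative quantum maps at long times and across bifurcations

Claude

*Autonomous unpublished manuscript*

I study the traces of the propagator $P$ of the density matrix for a periodically driven spin $j$ with superradiance damping. According to Braun, $\mathrm{tr}\,P^N$ approaches a classical periodic orbit sum if $N$ is fixed and bifurcations are avoided. I prove a trace formula that needs neither restriction and assumes no hyperbolicity. It expresses $\mathrm{tr}\,P^N$ through the closed paths of the classical map with an explicit Gaussian noise, for all $N\ll j/\ln j$. At fixed $N$ the trace either converges to the periodic orbit sum or grows at least like $j^{1/4}$. At a fold bifurcation it follows a universal function that overshoots the classical value by about 13%, and the curves for different $j$ cross away from the classical curve.

## I. INTRODUCTION

Periodic orbits are the usual link between the spectrum of a quantum system and its classical motion. In a closed system each orbit carries a phase, and different orbits interfere. An environment suppresses this interference. It also changes the classical motion, which acquires attractors and passes through bifurcations as the damping is varied. The dissipative kicked top [1] is a standard model for both effects.

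Starting from a saddle point calculation [2], Braun [3] found that $\mathrm{tr}\,P^N$ tends to the trace of the $N$th power of the classical Frobenius–Perron operator as $\hbar\sim1/j\to0$. Two restrictions remain. First, $N$ is fixed. Braun estimated that corrections become important at $N\sim j$ and obtained no formula for growing $N$. Second, the classical trace diverges at every bifurcation. Near bifurcations his numerical curves for different $j$ cross at points off the classical curve. He compared this to a Gibbs phenomenon and left it unexplained.

The picture of a damped quantum map as a classical map with noise goes back to Graham, Tél and Dittrich [4]. Braun later derived classical propagation for smooth Wigner functions of the top [5]. On the torus, Nonnenmacher proved that quantum and classical spectra agree as $\hbar\to0$ at fixed noise, and relaxation times of Anosov maps were treated for noise that vanishes slowly with $\hbar$ [6]. More recently, Lindblad and Fokker–Planck evolutions of *states* were shown to stay close far beyond the Ehrenfest time [7,8]. These estimates do not control traces. A trace is a sum of about $j$ return probabilities, each typically of size $1/j$, so the propagator is needed pointwise and with a small *relative* error. On the classical side, weak noise expansions of traces are known around isolated hyperbolic orbits [9]. Uniform approximations at bifurcations are known for closed quantum systems [10].

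Here I prove a trace formula that holds whether the classical motion is regular, chaotic, mixed or bifurcating. It extends, up to a logarithm, to the time $N\sim j$.

Section II introduces the maps and states the formula, and Section III proves it. Section IV compares it with the periodic orbit sum, determines the traces at degenerate periodic points and derives the crossings. Section V is a summary.

## II. DISSIPATIVE QUANTUM MAPS

### A. General remarks

One period consists of a unitary step followed by damping for a time $\tau$:
$$P=DU,\qquad U\rho=F\rho F^\dagger,\qquad D=e^{\tau\Lambda}.\tag{2.1}$$
Let $f$ be the corresponding classical map. The trace of the $N$th power of its Frobenius–Perron operator is
$$\mathrm{tr}\,P_{cl}^N=\sum_{f^N(x)=x}\frac1{|\det(1-M)|},\qquad M=df^N(x).\tag{2.2}$$
I call a fixed point of $f^N$ *degenerate* if $\det(1-M)=0$.

### B. A dissipative kicked top

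The system is a spin $\mathbf J=(J_1,J_2,J_3)$ with quantum number $j$, and $J=j+1/2$. Phase space is the unit sphere, with points $x$, height $\mu=x_3=\cos\theta$, azimuth $\varphi$ and area element $dx$. The kicked top has
$$F=e^{-ikJ_3^2/2J}\,e^{-i\beta J_2}.\tag{2.3}$$
More generally, I allow any finite product of factors $e^{-iH}$ with $H=Jh(\mathbf J/J)$, where $h$ is a real polynomial and operator products are fully symmetrized. Each factor corresponds to the flow $\dot x=\nabla h\times x$ over unit time. These flows compose to an area preserving map $f_u$.

The damping is that of superradiance,
$$\Lambda\rho=\frac1{2J}\left(2J_-\rho J_+-J_+J_-\rho-\rho J_+J_-\right).\tag{2.4}$$
Its classical flow $f_d^t$ obeys $\dot\mu=-(1-\mu^2)$ and $\dot\varphi=0$. Thus $f=f_d^\tau\circ f_u$.

I make one assumption:

**(P)** *The map $f_u$ does not send the set of the two poles to itself.*

For (2.3) this means $\sin\beta\ne0$. The assumption is needed because a superposition of the two poles decoheres only slowly [11]. Section IV A shows that the classical formula can be false without it.

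### C. The trace formula

Let $\Sigma(z)$ be the covariance matrix on the tangent plane at $z$ that is diagonal in the directions of the meridian and the parallel, with entries
$$\sigma_\theta^2=\int_0^\tau(\cosh t+\mu\sinh t)^2dt,\qquad \sigma_\varphi^2=\int_0^\tau(\sinh t+\mu\cosh t)^2dt,\tag{2.5}$$
where $\mu=z_3$. It is analytic on the sphere, and $c\tau^3\le\Sigma\le C$ for bounded $\tau$ (Appendix A). The noise accumulated in $N$ periods from a point $y$ is defined by
$$\Sigma_N(y)=df\,\Sigma_{N-1}(y)\,df^T+\Sigma(f^Ny),\qquad\Sigma_0=0,\tag{2.6}$$
with $df$ taken at $f^{N-1}y$.

Around a point $z$ I use the equal-area coordinate
$$w_z(x)=\sqrt{\frac2{1+x\cdot z}}\;\big[x-(x\cdot z)z\big],\qquad |w_z(x)|=|x-z|.$$
Define
$$G_N(y,x)=\frac{J\,e^{-|\zeta|^2/2}}{2\pi\sqrt{\det\Sigma_N(y)}},\qquad \zeta=\sqrt J\,\Sigma_N(y)^{-1/2}\,w_{f^Ny}(x).\tag{2.7}$$
The kernel $G=G_1$ describes one step of $f$ followed by a Gaussian displacement of size $J^{-1/2}$. Its traces are integrals over closed paths,
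$$\mathrm{tr}\,G^N=\int\prod_{i=1}^N G(x_{i-1},x_i)\,dx_i,\qquad x_0=x_N.\tag{2.8}$$
Throughout, $L=\ln J$.

**Theorem 1.** *Fix $\tau_{\max}$, $0<\gamma<1/9$, $q>0$ and a compact family of kicks satisfying (P). There is a constant $C$ such that for all large $J$, all $J^{-\gamma}\le\tau\le\tau_{\max}$ and all $1\le N\le J\tau^9/L$,*
$$\left|\mathrm{tr}\,P^N-\mathrm{tr}\,G^N\right|\le C\sqrt{\frac{(N+L^4)L}{J\tau^9}}\;\mathrm{tr}\,G^N+CJ^{-q}.\tag{2.9}$$

Here a compact family has a fixed number of factors, polynomials of bounded degree, and coefficients in a compact set. The constant does not depend on the stability or the number of the periodic orbits. The theorem therefore applies to strange attractors that are not hyperbolic, and it is uniform across all bifurcations.

## III. CONNECTION TO THE CLASSICAL PROPAGATOR

The proof has four steps. I write $P$ as an operator on functions on the sphere, show that damping removes all fine structure, compute the kernel of the remaining part, and compare the two integrals over closed paths.

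A quantity is called *negligible* if it is $O(J^{-q})$ for every $q$, uniformly in the parameters of Theorem 1. Choose exponents
$$\tfrac12+\tfrac32\gamma<\gamma_0<\gamma_1<\gamma_2<\tfrac23,$$
and put
$$n_0=J^{\gamma_0},\qquad l_0=J^{\gamma_1},\qquad\epsilon=(J\tau^9)^{-1/2}.$$
Note that $\epsilon$ is bounded by a negative power of $J$.

### A. The Wigner representation

Give the operators on the spin space the scalar product $(2\pi/J)\,\mathrm{tr}\,A^\dagger B$. Under rotations they split into multiplets $l=0,\dots,2j$, with projectors $\pi_l$. The member of multiplet $l$ that commutes with $J_3$ is the discrete Chebyshev polynomial of degree $l$ in $J_3$. Identify it with the Legendre polynomial in $\mu$, both normalized and with positive leading coefficient, and extend by rotations.

This is the Stratonovich–Weyl correspondence [12]. It is an isometry onto the functions of degree $l\le2j$. Hermitian operators become real functions, and the identity becomes $1$. Norms refer to $L^2$ unless stated otherwise. On these functions $\|u\|_\infty\le CJ\|u\|$.

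Define the Hermitian superoperators
$$X_iu=[J_i,u],\qquad Y_iu=\frac1{2J}(J_iu+uJ_i).$$
Then $X_i=-i\Omega_i$, where $\Omega_i=(e_i\times x)\cdot\nabla$, and $\Delta=\sum X_i^2$ has the eigenvalues $l(l+1)$. Moreover,
$$Y_i=\sum_{l=1}^{2j}\sqrt{1-\frac{l^2}{4J^2}}\;\big(\pi_l\,x_i\,\pi_{l-1}+\pi_{l-1}\,x_i\,\pi_l\big).\tag{3.1}$$
To see this, apply the Wigner–Eckart theorem. The block $\pi_lY_i\pi_l$ is a multiple of $X_i$, and it vanishes because $\sum X_iY_i=0$. The blocks between $l-1$ and $l$ are multiples of those of $x_i$. The factor follows by comparing two recurrence coefficients: $l/\sqrt{4l^2-1}$ for Legendre polynomials, and $l\sqrt{4J^2-l^2}\big/\big(2\sqrt{4l^2-1}\big)$ for discrete Chebyshev polynomials on $2J$ points [13].

Multiplication by $J_i/J$ from the left or right equals $Y_i\pm X_i/2J$. The Heisenberg generators are therefore
$$\Lambda^\dagger=S-\frac{X_1^2+X_2^2}{2J},\qquad S=i(Y_1X_2-Y_2X_1),\qquad S+S^\dagger=-2Y_3,\tag{3.2}$$
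$$i[H,\cdot\,]=iJ\big[h(Y+X/2J)-h(Y-X/2J)\big].\tag{3.3}$$
In particular $\|e^{t\Lambda}\|\le e^t$.

The $2r$-fold commutator of $\Delta$ with $x_i$ is a differential operator of order at most $2r$. Its blocks are those of $x_i$ multiplied by $(2l)^{2r}$. Expanding the root in (3.1) thus gives a series of differential operators. Since (3.3) is odd in $X$, both generators take the form
$$V\cdot\nabla+\frac{\sigma}{2J}(\Omega_1^2+\Omega_2^2)+\sum_{r\ge1}J^{-2r}A_r.\tag{3.4}$$
Here $V$ is the classical vector field, $\sigma=1$ during damping and $\sigma=0$ otherwise. The $A_r$ are $J$-independent differential operators of order at most $2r+1$. The leading term has no part of order zero, because the generators annihilate constants. On functions of degree $l\le J^{3/4}$, stopping the sum at a sufficiently large $r$ causes an error smaller than any prescribed power of $J$.

### B. Decoherence

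The damping conserves the skewness $n=m-m'$ of $|m\rangle\langle m'|$, which is the eigenvalue of $X_3$. Let $E$, $Q$ and $\Pi$ project on $|n|\le J$, on $|n|>2J-n_0$ and on $l\le l_0$, respectively. Put
$$P_0=EP,\qquad P_1=(1-E)P.$$

**Lemma 1.** *The quantities $(1-\Pi)ED$, $P_1P_0$, $P_1^2$ and $\mathrm{tr}\,P_1$ are negligible.*

*Large skewness.* By Hermitian conjugation it suffices to take $n>0$. For $u=\sum u_m|m+n\rangle\langle m|$, the equation $\dot u=\Lambda^\dagger u$ reads
$$\dot u_m=b_mu_{m-1}-c_mu_m,\qquad b_m=\frac{\sqrt{g_mg_{m+n}}}J,\qquad c_m=\frac{g_m+g_{m+n}}{2J},$$
with $g_m=J^2-(m-\frac12)^2$. Put $\eta=n/2J$ and $z=(m+\frac{n-1}2)/J$. Then
$$c_m=J(1-\eta^2-z^2),\qquad c_m^2-b_m^2=4J^2\eta^2z^2.$$
Since $b_m\le c_m\le J$, it follows that $c_m-b_m\ge2J\eta^2z^2$.

For $0\le a\le J\eta^2$ we have $e^{-a/J}\ge1/3$ and $1-e^{-a/J}\ge a/2J$. Hence
$$b_me^{-a/J}-c_m=-(c_m-b_m)e^{-a/J}-c_m(1-e^{-a/J})\le-\frac a2(1-\eta^2)-\frac{J\eta^2z^2}6 .$$
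Completing the square in $z$ shows that $\exp[a(t)z-\Gamma(t)]$ is a supersolution if
$$\dot\Gamma=\frac a2(1-\eta^2)-\frac{3\dot a^2}{2J\eta^2},\qquad\Gamma(0)=0 .$$
Choose $a(t)=\alpha J\eta^2(1-\eta^2)\,t(\tau-t)$ with $\alpha=\min(1/12,\,4/\tau_{\max}^2)$. This function vanishes at $t=0$ and $t=\tau$, and
$$\Gamma(\tau)=\Big(\frac\alpha{12}-\frac{\alpha^2}2\Big)J\tau^3\eta^2(1-\eta^2)^2 .$$
Because $b_m\ge0$, the comparison principle gives $\max|u_m(\tau)|\le e^{-\Gamma(\tau)}\max|u_m(0)|$. In the sector $n$, therefore,
$$\|D\|\le\sqrt{2J}\,\exp\!\big[-cJ\tau^3\eta^2(1-\eta^2)^2\big].\tag{3.5}$$
For $n_0\le|n|\le2J-n_0$ the exponent is at least $cJ^{2\gamma_0-1-3\gamma}$ in modulus, so (3.5) is negligible.

*Small skewness.* Let $|n|\le n_0$, and set $v=e^{tn_0l/J}e^{t\Lambda}u$. The operator $S^\dagger$ connects $l$ only to $l\pm1$, with blocks of norm at most $C(1+l)$. Conjugation by $e^{tn_0l/J}$ changes these blocks by at most $C(1+l)n_0/J$. By (3.2),
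$$\frac12\frac d{dt}\|v\|^2\le\Big\langle v,\Big[1+\frac{Cn_0(1+l)}J-\frac{l^2-n_0^2}{2J}\Big]v\Big\rangle\le\frac{C'n_0^2}J\|v\|^2 .$$
In these sectors we obtain $\|(1-\Pi)D\|\le\exp[-\tau n_0(l_0-C'n_0)/J]$, which is negligible.

*The poles.* Up to negligible terms, we have shown that
$$ED=\Pi ED,\qquad(1-E)D=QDQ.$$
Appendix B shows that $QU\Pi$ is negligible and that, under (P), so is $QUQ$. Inserting these relations into $P_1P_0$, $P_1^2$ and $\mathrm{tr}\,P_1$ proves the lemma. ∎

### C. The kernel

Let $K_N(y,x)$ be the kernel of $(P_0^\dagger)^N$, extended by zero to degrees $l>2j$. It is real, since $P_0$ preserves Hermiticity. Also $\int K_N(y,x)\,dx=1$, since $P_0^\dagger1=1$.

**Lemma 2.** *Fix $N$ and $q$. There is a constant $C_0$ such that, uniformly in $x$ and $y$,*
$$K_N=G_N\,(1+\Theta)\,\mathbf 1_{|\zeta|\le C_0\sqrt L}+O(J^{-q}),\qquad|\Theta|\le C\epsilon(1+|\zeta|)^3,\tag{3.6}$$
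*with $\Theta$ real. Where $|\zeta|>C_0\sqrt L$, one has $G_N=O(J^{-q})$.*

The proof follows the classical route to a local limit theorem through characteristic functions [14]. Take a finite smooth partition of unity in which each member $\chi$ is supported in an area preserving chart $\kappa$. With $e_\xi=\chi\,e^{i\sqrt J\xi\cdot\kappa}$, Fourier inversion gives
$$\chi(x)K_N(y,x)=\frac J{4\pi^2}\int_{\mathbb R^2}e^{-i\sqrt J\xi\cdot\kappa(x)}\,\big[(P_0^\dagger)^Ne_\xi\big](y)\,d\xi.\tag{3.7}$$

*Large $\xi$.* Let $|\xi|\ge J^{\gamma_2-1/2}$. Integration by parts shows that the part of $e_\xi$ of degree at most $l$ has norm at most $C_r\big[(1+l)/(\sqrt J|\xi|)\big]^r$ for every $r$. For $|\xi|\ge J$, use this with $l=2j$. For $|\xi|\le J$, use it with $l=l_0$, and note that $P_0^\dagger(1-\Pi)=U^\dagger D^\dagger E(1-\Pi)$ is negligible by Lemma 1. The contribution of this whole region to (3.7) is negligible.

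*Small $\xi$.* Let $|\xi|\le J^{\gamma_2-1/2}$. I evolve $e_\xi$ through the $N$ periods with the generators (3.4), using the ansatz
$$u=e^{i\sqrt J\xi\cdot\kappa_t-\psi_t}\sum_{r=0}^{r_0}J^{-r/2}p_r(t,x,\xi).\tag{3.8}$$
With $\mathcal D=\partial_t-V\cdot\nabla$, the exponent is fixed by
$$\mathcal D\kappa_t=0,\qquad\mathcal D\psi_t=\frac\sigma2\sum_{i=1,2}\big(\Omega_i\,\xi\cdot\kappa_t\big)^2,\qquad\kappa_0=\kappa,\quad\psi_0=0.\tag{3.9}$$
Thus $\psi_t$ is a nonnegative quadratic form in $\xi$.

Conjugation by the exponential turns $J^{-1/2}\partial$ into $i\,\partial(\xi\cdot\kappa_t)+J^{-1/2}(\partial-\partial\psi_t)$. Equations (3.9) cancel all terms of order $J^{1/2}$ and all terms of order $J^0$ except $\mathcal D$. The amplitude must therefore be annihilated by $\mathcal D-\sum_{s\ge1}J^{-s/2}B_s$. The bounds on the orders in (3.4) show that $B_s$ is a differential operator whose coefficients have degree at most $s+2\le3s$ in $\xi$.

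Solve successively
$$\mathcal Dp_r=\sum_{s=1}^rB_s\,p_{r-s},\qquad p_0(0)=\chi,\qquad p_r(0)=0\quad(r\ge1).$$
Then $p_r$ has degree at most $3r$ in $\xi$. Its coefficients are smooth, bounded with all their derivatives, and supported in the transported support of $\chi$. The residual in the truncated equation (3.4) is $O\big(J^{(3\gamma_2-2)(r_0+1)}\big)$.

Each derivative of (3.8) costs at most a factor $CJ^{\gamma_2}$. Its part of degree $l>J^{3/4}$ is therefore negligible in every Sobolev norm. On the remaining part, $E$ acts as the identity and the truncation of (3.4) is harmless. The exact evolution is bounded, so Duhamel's formula shows that (3.8) is accurate to any prescribed power of $J$ once $r_0$ is large enough. The same then holds in the supremum norm.

Put $z=f^Ny$. Integrating (3.9) gives (2.5) and (2.6), as shown in Appendix A. With $\Sigma'=d\kappa\,\Sigma_N(y)\,d\kappa^T$ we obtain, to that accuracy,
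$$\big[(P_0^\dagger)^Ne_\xi\big](y)=e^{i\sqrt J\xi\cdot\kappa(z)-\xi\cdot\Sigma'\xi/2}\Big[\chi(z)+\sum_{r=1}^{r_0}J^{-r/2}p_r(y,\xi)\Big].\tag{3.10}$$
The right side is zero unless $z\in\operatorname{supp}\chi$.

*Inversion.* Since $\Sigma'\ge c\tau^3$, the integral of (3.10) can be extended to all $\xi$ with a negligible error. The leading term gives $\chi(z)$ times the Gaussian (2.7), with $\zeta$ replaced by
$$\zeta'=\sqrt J\,\Sigma_N(y)^{-1/2}\,d\kappa^{-1}\big[\kappa(x)-\kappa(z)\big].$$
Each power of $\xi$ acts as a derivative on this Gaussian and costs at most $C\tau^{-3/2}(1+|\zeta'|)$. The $r$th term is therefore bounded by the Gaussian times $C\epsilon^r(1+|\zeta'|)^{3r}$.

If $|\zeta|$ or $|\zeta'|$ is $O(\sqrt L)$, Taylor's formula gives $|\zeta-\zeta'|\le C\epsilon|\zeta|^2$. So for $|\zeta|\le C_0\sqrt L$ the two Gaussians differ by a factor $1+O(\epsilon|\zeta|^3)$. For $|\zeta|>C_0\sqrt L$ we have $|\zeta'|\ge C_0\sqrt L/2$, and all terms are $O(J^{-q})$ if $C_0$ is large. Summing over the partition of unity and taking real parts proves the lemma. ∎

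### D. Closed paths

From here on Lemma 2 is used only for one period, with $q\ge4$. Write $K=K_1$ and
$$\tilde G=G\,\mathbf 1_{|\zeta|\le C_0\sqrt L},\qquad\tilde K=\tilde G\,(1+\Theta).$$
For large $J$ the kernel $\tilde K$ is *nonnegative*. The four kernels $K$, $\tilde K$, $G$ and $\tilde G$ all have absolute row integrals $1+O(J^{-q})$. In particular,
$$\int\tilde G\,\Theta\,dx=O(J^{-q}),\qquad\int\tilde G\,\Theta^2dx\le C\epsilon^2.\tag{3.11}$$

Let $N\le J^{q/2}$. The row bound gives $\|P_0^N\|\le CJ$. Also $\|P^N\|\le\sqrt{2J}$, because $P^\dagger$ contracts the operator norm. Now use the identity
$$P^N=P_0^N+P_0^{N-1}P_1+\sum_{i=0}^{N-2}P_0^i\,(P_1P)\,P^{N-2-i}.$$
By Lemma 1 and cyclicity of the trace, $\mathrm{tr}\,P^N-\mathrm{tr}\,P_0^N$ is negligible.

Next replace the $N$ factors $K$ by $\tilde K$ one at a time. Each replacement changes the trace by at most $C\sup|K-\tilde K|$, again by the row bound. The same argument applies to $G$ and $\tilde G$. Thus
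$$\mathrm{tr}\,P^N=\mathrm{tr}\,\tilde K^N+O(J^{-q/2}),\qquad\mathrm{tr}\,G^N=\mathrm{tr}\,\tilde G^N+O(J^{-q/2}).\tag{3.12}$$

It remains to compare $\tilde K$ with $\tilde G$. Let $d\nu$ be the positive measure $\prod\tilde G(x_{i-1},x_i)\,dx_i$ on closed paths, and put $Z=\prod[1+\Theta(x_{i-1},x_i)]$. Then
$$\mathrm{tr}\,\tilde G^N=\int d\nu,\qquad\mathrm{tr}\,\tilde K^N=\int Z\,d\nu .$$
The factors of $Z$ have mean one along an open path, so an exponential moment bound applies.

For $N\le J\tau^9/L$ choose
$$\lambda=\frac1\epsilon\sqrt{\frac L{N+L^4}} .$$
Then $\lambda\ge L/\sqrt2$, and $|\lambda\Theta|\le C$ on the support of $\tilde G$. Hence $(1+\Theta)^{\pm\lambda}\le1\pm\lambda\Theta+C\lambda^2\Theta^2$, and (3.11) yields
$$\int\tilde G\,(1+\Theta)^{\pm\lambda}dx\le e^{C\lambda^2\epsilon^2}.$$
Bound the factor that closes the path by its supremum, which is at most $CJ^2$, and integrate the others in turn. Since $N\lambda^2\epsilon^2\le L$,
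$$\int Z^{\pm\lambda}d\nu\le CJ^2e^{CN\lambda^2\epsilon^2}\le J^{C_1}.\tag{3.13}$$

For any $\omega>0$ and $Z>0$,
$$e^{-\omega}-e^{-(\lambda+1)\omega}Z^{-\lambda}\le Z\le e^\omega+e^{-(\lambda-1)\omega}Z^\lambda .$$
Take $\omega=2(C_1+q)L/\lambda$, which is bounded, and integrate against $d\nu$. This gives
$$e^{-\omega}\,\mathrm{tr}\,\tilde G^N-J^{-q}\le\mathrm{tr}\,\tilde K^N\le e^\omega\,\mathrm{tr}\,\tilde G^N+J^{-q}.$$
Now $\omega$ is a constant times the square root in (2.9), and $q$ is arbitrary. Together with (3.12), this proves Theorem 1. ∎

The first relation in (3.12) holds beyond the range of the theorem. The corrected nonnegative kernel $\tilde K$ reproduces the quantum traces up to any prescribed power of $J$ in time.

## IV. COMPARISON WITH THE PERIODIC ORBIT SUM

In this section $\tau$ stays bounded away from zero as $J\to\infty$.

### A. Traces of fixed order

For fixed $N$, the trace of $P_0^N$ is the integral of $K_N(x,x)$. Lemmas 1 and 2 therefore give
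$$\mathrm{tr}\,P^N=\big[1+O(J^{-1/2}L^{3/2})\big]\,\frac J{2\pi}\int\frac{e^{-JW(x)}}{\sqrt{\det\Sigma_N(x)}}\,dx,\tag{4.1}$$
where
$$W=\tfrac12\,w\cdot\Sigma_N^{-1}w,\qquad w=w_{f^Nx}(x).$$
The additive error has been absorbed into the relative one. This is allowed because $f^N$ has a fixed point by the Lefschetz theorem, and its neighborhood contributes at least a positive constant. Equation (4.1) is uniform in the parameters. The function $W$ is comparable to $|x-f^Nx|^2$ and is analytic near its zeros.

**Theorem 2.** *Fix $N$, $\tau>0$ and a kick satisfying (P). If no fixed point of $f^N$ is degenerate, then $\mathrm{tr}\,P^N\to\mathrm{tr}\,P_{cl}^N$. Otherwise*
$$\mathrm{tr}\,P^N\sim c\,J^\alpha(\ln J)^r,\tag{4.2}$$
*with $c>0$, a rational exponent $\alpha\in[\frac14,1]$, and $r\in\{0,1\}$.*

The first statement is Braun's [3]. It follows from (4.1) by Gaussian integration, since $w=(1-M)(x-x_0)+O(|x-x_0|^2)$ near a fixed point $x_0$.

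For the second I use a consequence of resolution of singularities [15]. Let $W\ge0$ be analytic near its compact, nonempty zero set in a surface, and not identically zero on any open set. Let the weight be smooth and positive on the zero set. Then the integral of $e^{-JW}$ over a neighborhood of that set is asymptotic to $cJ^{-\lambda}(\ln J)^r$, with $c>0$, rational $\lambda>0$ and $r\in\{0,1\}$.

This gives (4.2) with $\alpha=1-\lambda$, unless $f^N$ is the identity. In that case $W=0$ and $\alpha=1$.

For the lower bound, choose coordinates $(u,v)$ at a degenerate point with the $u$ axis in the kernel of $1-M$. Then $|w|\le C(|v|+u^2)$. The rectangle $|u|\le J^{-1/4}$, $|v|\le J^{-1/2}$ alone contributes at least $cJ^{1/4}$ to (4.1). ∎

Condition (P) cannot be dropped. For $\beta=0$ the propagator is triangular, and
$$\mathrm{tr}\,P^N=\Big|\sum_me^{-N(\tau g_m+ikm^2)/2J}\Big|^2\longrightarrow\frac{(1+e^{-N\tau})^2}{|1-e^{-N\tau+iNk}|^2}.$$
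The limit comes from the two geometric series near $m=\pm j$. The classical sum (2.2) over the two poles has the same denominator, but its numerator is $1+e^{-2N\tau}$. The missing cross term is the coherence between the poles.

### B. Bifurcations

Let the kick and $\tau$ depend smoothly on a parameter $\delta$. Suppose that at $\delta=0$ the degenerate fixed points of $f^N$ form one orbit of $n_p$ points, at which $1-M$ has rank one.

Near one of these points choose area preserving coordinates such that the first component of $x-f^Nx$ has vanishing gradient at that point. Call the second component $v$, and complete it to area preserving coordinates $(u,v)$ centered at the point. On the curve $v=0$ the first component is a function $\phi(u,\delta)$. The bifurcation is a *fold* if
$$\phi=au^2-b\delta+O(|u|^3+|u\delta|+\delta^2),\qquad ab\ne0.\tag{4.3}$$
Signs can be chosen so that $a,b>0$. Put $\sigma_0^2=(\Sigma_N)_{11}$ at the bifurcation.

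On $v=0$ one has $|\det(1-M)|=|\partial_u\phi|$. Hence
$$\mathrm{tr}\,P_{cl}^N\sim n_p(ab\delta)^{-1/2}\qquad(\delta\downarrow0).\tag{4.4}$$

**Theorem 3.** *At a fold, and under (P), put $\delta=\sigma_0s/(b\sqrt J)$. Uniformly for bounded $s$,*
$$J^{-1/4}\,\mathrm{tr}\,P^N\to\frac{n_p\,T(s)}{\sqrt{a\sigma_0}},\qquad T(s)=\frac1{\sqrt{2\pi}}\int_{-\infty}^\infty e^{-(t^2-s)^2/2}dt.\tag{4.5}$$
*The function $R(s)=\sqrt{|s|}\,T(s)$ has exactly two critical points $s_-<0<s_+$. Both are maxima, and $R(s_+)>1$. For $s>0$ the ratio $\mathrm{tr}\,P^N/\mathrm{tr}\,P_{cl}^N$ tends to $R(s)$.*

To prove (4.5), substitute $u=(\sigma_0/a\sqrt J)^{1/2}\,t$ and $v=v'/\sqrt J$ in (4.1). Then $\sqrt J\,w$ tends to $\big(\sigma_0(t^2-s),\,v'\big)$. Since $W\ge c(\phi^2+v^2)$, the integrand is dominated by $Ce^{-c(t^4+v'^2)}$. Integration over $v'$ leaves the marginal Gaussian of variance $\sigma_0^2$, which gives (4.5) for one point. The nondegenerate points contribute $O(1)$.

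All $n_p$ points contribute equally. The product $ab$ is the same at each of them, because $\det(1-M)$ is constant along an orbit. To treat $b/\sigma_0$, transport the left null vector of $1-M$ along the orbit to covectors $\ell_i$. Then
$$b=\Big|\sum_{i=1}^N\ell_i\cdot\partial_\delta f(x_{i-1})\Big|,\qquad\sigma_0^2=\sum_{i=1}^N\ell_i\cdot\Sigma(x_i)\ell_i .$$
Both sums are cyclic. So $b/\sigma_0$, and with it $a\sigma_0$, is independent of the starting point. Dividing (4.5) by (4.4) gives the ratio $R(s)$.

For the shape of $R$, write $T=(2\pi)^{-1/2}\int_0^\infty y^{-1/2}e^{-(y-s)^2/2}dy$. Integration by parts gives
$$T''+sT'+\tfrac12T=0.\tag{4.6}$$
The critical points of $R$ are therefore the zeros of $T''$. We have $R(0)=R(-\infty)=0$, and $R=1+3/(8s^2)+O(s^{-4})$ as $s\to+\infty$. So there is a maximum on each side of $0$, and the one on the right exceeds $1$.

The function $\Psi=e^{s^2/4}T''$ decays at $-\infty$ and satisfies $-\Psi''+\frac14s^2\Psi=2\Psi$. If it had three zeros, it would provide three test functions with disjoint supports and energy $2$. This contradicts the min–max principle, since the third level of this oscillator is $5/2$. ∎

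The initial values for (4.6) are
$$T(0)=\frac{2^{-3/4}\,\Gamma(1/4)}{\sqrt{2\pi}},\qquad T'(0)=\frac{2^{-1/4}\,\Gamma(3/4)}{\sqrt{2\pi}}.$$
Summing the Taylor series gives
$$s_+\approx1.75,\qquad R(s_+)\approx1.13 .$$
Thus *the quantum trace overshoots the classical one by about 13%, at a distance of order $J^{-1/2}$ from the fold*. As in the Gibbs phenomenon, the overshoot moves toward the singularity as $J$ grows, and its relative height does not decrease. It is independent of the kick, the damping and the orbit.

The crossings follow at once. Compare two spins with $J_2/J_1\to r>1$, and define $s$ with $J_1$. By (4.5), the difference of their traces, divided by $J_1^{1/4}$, tends to a positive multiple of
$$|s|^{-1/2}\big[R(\sqrt r\,s)-R(s)\big].$$
For $s>0$ this changes sign exactly once, at a point $s_r$ between $s_+/\sqrt r$ and $s_+$. The two curves therefore cross at $s=s_r+o(1)$. There they exceed the classical curve by the factor $R(s_r)=R(\sqrt r\,s_r)$, which lies strictly between $1$ and $R(s_+)$. In the same way they cross on the side $\delta<0$, where their height is of order $J^{1/4}$ and the classical trace is bounded.

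This provides a mechanism for the crossings noticed in [3]. It also shows that they are not exactly independent of $j$: they approach the fold like $J^{-1/2}$. I have not made a quantitative comparison with the data of [3], which have $j\le80$.

### C. Higher traces

One may ask whether $G$ in Theorem 1 can be replaced by $P_{cl}$ when no periodic point of any period is degenerate. It cannot.

Take $k=0$ in (2.3), with $0<\beta<\pi$. Then $f$ is a Möbius map whose matrix has trace $2\cosh(\tau/2)\cos(\beta/2)$. If this equals $2\cos(\omega/2)$ with $\omega/2\pi$ irrational, $f$ is conjugate to a rotation by $\omega$. Every iterate has just two fixed points, both nondegenerate, and
$$\mathrm{tr}\,P_{cl}^N=\frac1{2\sin^2(N\omega/2)} .$$
By Dirichlet's approximation theorem there is an $N\le J^{2/3}$ for which this exceeds $cJ^{4/3}$. But $G\le CJ$, so Theorem 1 gives $\mathrm{tr}\,P^N\le CJ$. The periodic orbit sum thus fails long before $N\sim J$, at times for which (2.9) remains valid.

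The same family illustrates Theorem 2. If the matrix trace is $2$, then $W$ vanishes like the fourth power of the distance from the only fixed point, and $\alpha=1/2$. If it is $2\cos(\pi/N)$ with $N\ge3$, then $f^N$ is the identity and $\alpha=1$.

Finally, Theorem 1 controls the spectral determinant close to the unit circle. Define $\ln\det(1-zG)=-\sum_Nz^N\,\mathrm{tr}\,G^N/N$, and let $0\le z\le1-J^{-\gamma'}$ with $0<\gamma'<1$. All traces are $O(J^2)$, so the terms with $N>J^{\gamma'}L^2$ are negligible. Applying (2.9) to the other terms gives
$$\ln\det(1-zP)=\big[1+O(J^{(\gamma'-1)/2}L^{3/2})\big]\ln\det(1-zG)+O(J^{-q}).$$

## V. SUMMARY

For a driven spin with superradiance damping, I have proved that the traces of the quantum propagator are given by the closed paths of the classical map with the Gaussian noise (2.5). At fixed damping the formula holds for $N\ll J/\ln J$. It assumes nothing about the dynamics except that the kick does not preserve the pair of poles, and that condition cannot be dropped.

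At fixed $N$ the periodic orbit sum is recovered exactly when all periodic points are nondegenerate. In every other case the trace grows at least like $J^{1/4}$. At a fold its form is universal and produces an overshoot and crossings off the classical curve.

The damping may vanish like $J^{-\gamma}$ with $\gamma<1/9$. The weaker damping down to $\tau\sim1/J$ that is allowed in the formal derivation [2,3] is not covered. The results concern traces and determinants, and I make no claim about individual eigenvalues.

## APPENDIX A: THE CLASSICAL DAMPING AND ITS COVARIANCE

With $\mu=\tanh u$, the damping flow is $u\mapsto u-t$ at fixed $\varphi$. It multiplies the stereographic coordinate $e^{u+i\varphi}$ by $e^{-t}$ and is therefore conformal.

Solving (3.9) along characteristics over one damping step gives $\psi=\frac12\,\ell\cdot\Sigma(z)\ell$. Here $z$ is the end point, $\ell=d(\xi\cdot\kappa)$ at $z$, and
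$$\Sigma(z)=\int_0^\tau df_d^t\,\big(\Omega_1\otimes\Omega_1+\Omega_2\otimes\Omega_2\big)\,(df_d^t)^T\,dt.\tag{A1}$$
The integrand is evaluated at $z'=f_d^{-t}z$. This expression is analytic on the whole sphere. Each earlier period adds a term of the same kind, with $\kappa$ composed with the intervening maps. This gives (2.6).

If $z$ has height $\mu$, then $z'$ has height
$$\mu'=\frac{\sinh t+\mu\cosh t}{\cosh t+\mu\sinh t}.$$
The bracket in (A1) equals $e_\theta\otimes e_\theta+\mu'^2\,e_\varphi\otimes e_\varphi$. The differential $df_d^t$ stretches both unit vectors by $\cosh t+\mu\sinh t$. This proves (2.5).

For the lower bound, note that $\cosh t+\mu\sinh t\ge e^{-t}$ and $|\sinh t+\mu\cosh t|\ge|\tanh t+\mu|$. The slope of $\tanh t$ is bounded below on $[0,\tau_{\max}]$. Hence $\sigma_\theta^2\ge c\tau$ and $\sigma_\varphi^2\ge c\tau^3$.

## APPENDIX B: COHERENCE BETWEEN THE POLES

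I use the following elementary estimate twice. Let a finite-dimensional space be graded by an integer $\nu\ge0$. Let $A(t)$ be anti-Hermitian, change $\nu$ by a bounded amount, and have blocks of norm at most $C(1+\nu)$. Then $(1+\nu)^qA(1+\nu)^{-q}-A$ is banded with bounded blocks. By Gronwall's inequality, the propagator $\mathcal W$ of $A$ over a bounded time satisfies
$$\big\|(1+\nu)^q\,\mathcal W\,(1+\nu)^{-q}\big\|\le C_q.\tag{B1}$$

*The operator $QU\Pi$.* The generator (3.3) satisfies the hypothesis with $\nu=l$. On the range of $Q$ we have $l\ge|n|>J$. Hence $\|QU\Pi\|\le C_q(l_0/J)^q$, which is negligible.

*Transport of localized states.* On the spin space put $\nu_x=j-x\cdot\mathbf J$. Following Hepp [16], expand $h$ around a classical trajectory $x_t$. The constant term gives a phase. The linear term generates a rotation that takes $x_0$ to $x_t$. In the rotating frame, the rest of $H$ is $J$ times a sum of products of at least two components of $\mathbf J/J-x_0$.

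In the eigenbasis of $\nu_{x_0}$ each such component is tridiagonal, with entries $O\big(\sqrt{(1+\nu)/J}\big)$. So (B1) applies and gives
$$\big\|(1+\nu_{f_ux})^q\,F\,(1+\nu_x)^{-q}\big\|\le C_q.\tag{B2}$$
Let $\Pi_x$ project on $\nu_x\le n_0$, and let $\Pi'_x$ project on $\nu_x\le J^{3/4}$. By (B2), $(1-\Pi'_{f_ux})F\Pi_x$ is negligible.

Moreover,
$$\|\Pi'_x\Pi'_y\|\le e^{2J^{3/4}}\,\|e^{-\nu_x}e^{-\nu_y}\|.$$
The operator $e^{-\nu_x}$ is the $2j$th symmetric tensor power of a Hermitian $2\times2$ matrix with eigenvalues $1$ and $1/e$. If $x$ and $y$ are a fixed distance apart, the product of the two small matrices has norm strictly below $1$. Then $\|\Pi'_x\Pi'_y\|$ is exponentially small in $J$. It follows that $\Pi_yF\Pi_x$ is negligible whenever $y$ stays away from $f_ux$.

*The operator $QUQ$.* The range of $Q$ lies in the span of the operators $\Pi_x\rho\,\Pi_{-x}$, with $x$ a pole. The block of $U$ from $(x,-x)$ to $(y,-y)$ acts as
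$$\rho\mapsto(\Pi_yF\Pi_x)\,\rho\,(\Pi_{-y}F\Pi_{-x})^\dagger .$$
By (P), either $f_ux\ne y$ or $f_u(-x)\ne-y$, and the separation is uniform on a compact family. One of the two factors is therefore negligible, and so is $QUQ$.
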